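\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ex}{\operatorname{ex}}

\begin{document}

\title{One-sided rigidity of holomorphic Anosov diffeomorphisms on nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

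\begin{abstract}
We show that Ghys's conjecture on an infra-nilmanifold has to be checked along only one of the two invariant foliations. We deduce the conjecture for an algebraically defined class of linear models, in which the stable and unstable groups may both be non-abelian.
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a holomorphic Anosov diffeomorphism of a compact connected complex manifold $X$. \textit{Ghys's conjecture} \cite{Ghy95} (cf.\ also \cite{XZ24,Zha26a}) predicts that $f$ is holomorphically conjugate to an affine automorphism of an infra-nilmanifold $M=\Pi\backslash N$, whose complex structure comes from a left-invariant one on the nilpotent Lie group $N$.

Ghys proved this for surfaces. Cantat \cite{Can04} treated projective manifolds under additional hypotheses on the invariant foliations. Recently J.~Zhang settled the case of complex codimension one \cite{Zha26b} and the analogous problem for expanding maps \cite{Zha26c}.

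All known Anosov diffeomorphisms live on manifolds homeomorphic to infra-nilmanifolds. There the theorem of Franks and Manning \cite{Fra70,Man74} gives a homeomorphism $H:M\to X$ which conjugates a hyperbolic affine map to $f$, and the problem is the regularity of $H$. Zhang \cite{Zha26a} proved the conjecture when $H$ is bi-Lipschitz. We show that information along a single foliation is enough, and that for certain affine maps no hypothesis on $f$ is needed.

Let $A$ be the linear part of the affine map, and let $\fn=\fu\oplus\fs$ be the splitting of the Lie algebra of $N$ into its unstable and stable parts. Let $\fv\subset\fu$ be the \textit{slowest unstable subspace}, i.e.\ the sum of the generalized eigenspaces of $A|_\fu$ for the eigenvalues of smallest modulus. Set $\Gamma:=\Pi\cap N$.

\begin{theorem}\label{main}
Let $f$ be a holomorphic Anosov diffeomorphism of a compact complex manifold $X$, and let $H:M\to X$ be a topological conjugacy from a hyperbolic affine automorphism of an infra-nilmanifold to $f$. Assume one of the following conditions.
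\begin{enumerate}
\item[\rm(i)] $H$ is Lipschitz along the unstable leaves.
\item[\rm(ii)] The stable distribution of $f$ is holomorphic.
\item[\rm(iii)] $\fv$ is central in $\fu$, the map $A|_\fv$ is semisimple, and the orbits of $\exp\fv$ are dense in $\Gamma\backslash N$.
\end{enumerate}
Then $H$ is a diffeomorphism, and the complex structure of $X$ pulls back to a left-invariant complex structure on $N$. In particular, Ghys's conjecture holds for $f$.
\end{theorem}

Replacing $f$ by $f^{-1}$ exchanges ``stable'' and ``unstable''. The manifold $X$ is not assumed to be K\"ahler. Condition (iii) involves only the linear model; an example with both $\fu$ and $\fs$ non-abelian is given in Remark \ref{example}. We do not prove the conjecture for all infra-nilmanifolds. By the theorem, what remains in that case is exactly to establish (i) for $f$ or for $f^{-1}$.

\medskip

Here is an outline of the argument. Through $H$, each unstable leaf of $f$ defines a complex structure on the topological space $U=\exp\fu$, and each stable leaf defines one on $S=\exp\fs$. Each of the three conditions implies that, on one of the two sides, these structures all coincide. The main point is to pass to the other side.

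Suppose that the stable side is known. The unstable leaves carry a holomorphic volume form $\sigma$, and the stable side provides enough transverse regularity to replace $\sigma$ by a left-invariant form modulo an exact one. If $g$ is holomorphic on an unstable leaf, then $g\sigma$ is a closed form of middle degree with self-intersection $|g|^2\sigma\wedge\bar\sigma$. We record the failure of $g$ to be a polynomial in a unitary representation of $U$. Since $U$ is nilpotent, only invariant vectors contribute to self-intersections, and this forces every $g$ of polynomial growth to be a polynomial.

The vanishing of cohomology behind this is due to Guichardet and Blanc \cite{Bla79}. Producing a unitary representation by a limiting process is familiar from \cite{Sha04,Oza18}, and deriving a Liouville theorem by compactness and iteration is the method of Avellaneda and Lin \cite{AL89}.

\section{Preparation}

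The affine map lifts to a map of $N$ with a fixed point. After conjugating by a left translation and passing to a finite cover, we may therefore assume that $M=\Gamma\backslash N$ and that the affine map is the automorphism $A$. This affects neither the hypotheses nor the conclusion of Theorem \ref{main}. We denote by $e$ the identity of $N$ and by $o$ its image in $M$.

The group $N$ acts on $M$ on the right. The unstable and stable leaves of $A$ are the orbits of $U$ and $S$, which act freely. We recall that these two actions are minimal and uniquely ergodic, that every point of $M$ is recurrent under every one-parameter subgroup, and that $A$ is mixing for the Haar measure, cf.\ \cite{AGH63,Par69}. We write $|u|$ for the distance from $u$ to $e$ in a left-invariant metric on $U$, and $B$ for the closed unit ball.

A map is \textit{uniformly smooth} along a foliation if all its leafwise derivatives exist and are continuous on the ambient manifold. We will use Journ\'e's theorem \cite{Jou88}: a function which is uniformly smooth along the stable and the unstable foliation of a smooth Anosov diffeomorphism is smooth.

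\medskip

For $x\in M$, the map $u\mapsto H(xu)$ is a homeomorphism from $U$ onto an unstable leaf of $f$. Let $U_x$ be the topological space $U$ with the induced complex structure, let $\cO_x$ be its structure sheaf, and let $k$ be its complex dimension. The maps
\begin{equation}\label{equiv}
U_{xu}\to U_x,\quad v\mapsto uv,\qquad\text{and}\qquad A:U_x\to U_{Ax}
\end{equation}
are biholomorphic. Since local unstable manifolds vary continuously, we have the following \textit{Montel property}. If $x_j\to x$ and the functions $g_j\in\cO_{x_j}(\Omega)$ are uniformly bounded on an open set $\Omega\subset U$, then a subsequence converges locally uniformly to an element of $\cO_x(\Omega)$.

\begin{definition}
We say that $f$ is \textit{homogeneous along $U$} if $\cO_x$ does not depend on $x$. Homogeneity along $S$ is defined by using $f^{-1}$.
\end{definition}

\begin{lemma}\label{homog}
If $f$ is homogeneous along $U$, then $H$ and $H^{-1}$ are uniformly smooth along the unstable leaves. If $f$ is homogeneous along $U$ and along $S$, then the conclusion of Theorem \ref{main} holds.
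\end{lemma}

\begin{proof}
By \eqref{equiv}, $U$ acts continuously on $U_o$ by biholomorphisms. Such an action is smooth \cite{BM45}. It is simply transitive, so the identity $U\to U_o$ is a diffeomorphism, and $U_o$ is given by a left-invariant complex structure $J_\fu$. The maps $u\mapsto H(xu)$ are $J_\fu$-holomorphic immersions which depend continuously on $x$. This gives the first assertion. Under the second hypothesis $H$ and $H^{-1}$ are smooth by Journ\'e's theorem, and the pull-back of the complex structure is $J_\fu\oplus J_\fs$.
\end{proof}

\begin{lemma}\label{recur}
Let $F$ be a finite-dimensional space of continuous functions on $U$, on which a one-parameter subgroup $(u_t)$ acts unipotently by left translations. Then $F\cap\cO_x(U)$ is invariant under $(u_t)$, for every $x\in M$.
\end{lemma}

\begin{proof}
The subspace $F_t:=F\cap\cO_{xu_t}(U)$ is the translate of $F_0$ by $u_t$. As the action is unipotent, $F_t$ converges in the Grassmannian to an invariant subspace $F_\infty$ when $t\to+\infty$. Choose $t_j\to+\infty$ with $xu_{t_j}\to x$. The Montel property gives $F_\infty\subset F_0$, and the two spaces have the same dimension.
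\end{proof}

The algebra of complex polynomials on $U$ is graded by \textit{weight}: a generalized eigenvector of $P\mapsto P\circ A$ has weight $\lambda$ if its eigenvalue has modulus $e^\lambda$. Let $\Pol_D$ be the sum of the pieces of weight at most $D$. It is finite-dimensional, and $U$ acts unipotently on it by left translations.

\begin{lemma}\label{poly}
The space $\cP_D:=\Pol_D\cap\cO_x(U)$ does not depend on $x$. It is invariant under left translations and under $A$, hence graded. An element of $\Pol_D$ which is holomorphic near $e$ on some $U_x$ belongs to $\cP_D$.
\end{lemma}

\begin{proof}
By Lemma \ref{recur}, $\Pol_D\cap\cO_x(U)$ is invariant under left translations, so it is constant along the dense orbit $xU$. By the Montel property it is contained in $\cO_y(U)$ for every $y$. Together with \eqref{equiv}, this gives the first two assertions.

Let $F\supset\cP_D$ be the space of elements of $\Pol_D$ which are holomorphic near $e$ on $U_x$. The elements of $F\circ A^{-m}$ are holomorphic on subsets of $U_{A^mx}$ which exhaust $U$. Any limit of these subspaces is therefore contained in $\cP_D$, so $\dim F\leq\dim\cP_D$.
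\end{proof}

For $d>0$ we set
$$E_d:=\Big\{g\in\cO_o(U)\ :\ \limsup_{m\to+\infty}\frac1m\log\sup_{A^mB}|g|\leq d\Big\}.$$
The growth condition does not change if $B$ is replaced by another compact neighbourhood of $e$, and it is preserved by $A$ and by left translations. The elements of $E_d$ have polynomial growth in $|u|$. Conversely, a holomorphic function which is $O(|u|^r)$ lies in $E_{Cr}$, where $C$ depends only on $A$.

\begin{lemma}\label{growth}
The space $E_d$ is finite-dimensional. For $d$ large it contains the components of a biholomorphism $z:U_o\to\bC^k$. If $z$ is holomorphic on every $U_x$, and in particular if $z$ is polynomial, then $f$ is homogeneous along $U$.
\end{lemma}

\begin{proof}
The point $e$ is a repelling fixed point of the automorphism $A$ of $U_o$. If $g\neq0$ vanishes to order $j$ at $e$, the leading Taylor term of $g\circ A^m$ grows at least like $e^{mj\chi}$, for a fixed $\chi>0$. By the Cauchy estimates $j\chi\leq d$ for $g\in E_d$. Hence $E_d$ is finite-dimensional.

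By the Poincar\'e--Dulac theorem \cite[Appendix]{RR88}, some biholomorphism $z:U_o\to\bC^k$ conjugates $A$ to a triangular polynomial automorphism. The iterates of the latter have bounded degree, so the components of $z$ lie in some $E_d$. The last assertion holds because a holomorphic bijection is biholomorphic, and by Lemma \ref{poly}.
\end{proof}

We turn to differential forms. If $F$ is a $\fu$-module, we call the elements of $\Lambda^\bullet\fu^*\otimes F$ \textit{forms with values in $F$}, and we denote by $d$ the Lie algebra differential. For $F=C^\infty(U)$ this is the de Rham complex in a left-invariant frame. If $\pi$ is a unitary representation of $U$, forms with values in $\pi$ are understood to have smooth vectors as coefficients. For such a $k$-form $\alpha=\sum\alpha_i\otimes\xi_i$ we set
$$Q(\alpha):=\sum_{i,j}\langle\xi_i,\xi_j\rangle\,\alpha_i\wedge\bar\alpha_j\ \in\ \Lambda^{2k}\fu^*_\bC\simeq\bC .$$
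By Proposition \ref{unitary} in the appendix, if $\alpha$ is closed then $Q(\alpha)$ depends only on the projection of $\alpha$ to the invariant vectors.

As $H$ is only continuous, we pull back forms by a \textit{smoothing} of $H$. This is a continuous map $p:M\to X$, uniformly smooth along the $U$-orbits, such that $p(x)$ lies in the local unstable manifold of $H(x)$. One obtains it by embedding $X$ in a Euclidean space, mollifying $H$ along $U$ and projecting back to the leaf. We define smooth maps $p_x:U\to U_x$ by $H(x\,p_x(u))=p(xu)$. They are at uniformly bounded distance from the identity.

We will also use the weight $\rho(u):=(1+|u|)^{-R}$, with $R$ large enough for the integrals below to converge. For each $v\in U$ we have
\begin{equation}\label{slow}
\rho(u\,A^{-m}v)/\rho(u)\longrightarrow1\qquad(m\to+\infty),\quad\text{uniformly in }u.
\end{equation}

\begin{proposition}\label{volume}
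Let $E^u$ be the unstable bundle of $f$. The complex line bundle $\Lambda^k(E^u)^*$ has a continuous nowhere vanishing section $\sigma$, holomorphic on the unstable leaves, such that $f^*\sigma=c\,\sigma$ for a constant $c$. For any smoothing $p$, the mean value $\sigma_0\in\Lambda^k\fu^*_\bC$ of the leafwise form $\omega:=p^*\sigma$ over $M$ is closed, and
$$\sigma_0\wedge\bar\sigma_0\neq0 .$$
\end{proposition}

\begin{proof}
Cover $X$ by finitely many charts in which $dz_1\wedge\dots\wedge dz_k$ is uniformly non-degenerate on $E^u$. Given $x$, take such a form near $f^{-m}(Hx)$, pull it back by $f^{-m}$ to the leaf of $H(x)$, and fix its value at $H(x)$. Since $f^{-1}$ contracts the leaves exponentially, these forms converge locally uniformly to a nowhere vanishing holomorphic $k$-form on the leaf, independent of the charts. Let $L_x$ be the line which it spans. Then $L$ is a continuous $f$-invariant line bundle on $M$, and $L_{xv}=L_x$ for $v\in U$. Fix a hermitian metric on $X$. For $\theta\in L_x$ let $|\theta|_x$ be the norm of $\theta$ at $H(x)$, and set $J(x,v):=|\theta|^2_{xv}/|\theta|^2_x$.

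Fix $0\neq\theta\in L_o$. The function $a(u):=|\theta|^2_{ou}$ has polynomial growth, because $f^*\theta$ is proportional to $\theta$. Set $\rho_m:=\rho\circ A^{-m}$ and $Z_m:=\int a\rho_m\,du$. Let $\mu$ be a weak limit of the images of the probability measures $a\rho_m\,du/Z_m$ under $u\mapsto ou$. By \eqref{slow},
$$\int\varphi(xv)J(x,v)\,d\mu(x)=\int\varphi\,d\mu\qquad\text{for }\varphi\in C^0(M),\ v\in U.$$
Hence $(\pi(v)\xi)(x):=\xi(xv)$ defines a unitary representation on $L^2(M,\mu;L^*)$. Pulling back the elements of $L$ by $p$ defines a closed $k$-form $\omega_L$ with values in $\pi$, and along the chosen subsequence
$$Q(\omega_L)=\lim\frac1{Z_m}\int_U\rho_m\,p_o^*(\theta\wedge\bar\theta).$$
We have $|p_o^*(\theta\wedge\bar\theta)|\leq Ca$, and $\rho_m\circ p_o/\rho_m\to1$ uniformly. So we may replace $\rho_m$ by $\rho_m\circ p_o$ in this limit. As $p_o$ is proper of degree $\pm1$, the integral becomes $\pm\int_{U_o}\rho_m\,\theta\wedge\bar\theta$. Its modulus is comparable to $Z_m$, since the leafwise volumes of the sets $H(xB)$ are bounded above and below. Thus $Q(\omega_L)\neq0$.

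By Proposition \ref{unitary}, $\pi$ has an invariant vector $\xi\neq0$. The measure $|\xi|^2\mu$ is $U$-invariant, hence a multiple of the Haar measure. The condition $\xi(\sigma)=1$ therefore defines a measurable $U$-invariant section $\sigma$ of $L$, Haar-almost everywhere. The section $f^*\sigma$ is also $U$-invariant, so $f^*\sigma=c\,\sigma$ by ergodicity. By Liv\v sic's theorem \cite{Liv72}, a measurable invariant section of a H\"older cocycle of rank one agrees almost everywhere with a continuous one. (The proof applies to line bundles: by the theorems of Lusin and Birkhoff the section is invariant under the stable and unstable holonomies.) The continuous section is $U$-invariant, so it is holomorphic on the leaves, and it has no zero by minimality.

Finally $|\sigma|^{-2}\mu$ is $U$-invariant. So, up to a constant factor, $\sigma$ identifies $\pi$ with $L^2(M)$ and $\omega_L$ with $\omega$. The projection of $\omega$ to the invariant vectors is $\sigma_0$, and Proposition \ref{unitary} gives $Q(\sigma_0)\neq0$.
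\end{proof}

\section{Proof of the main theorem}

In view of Lemma \ref{homog}, Theorem \ref{main} follows from the next statement, part (a) being applied to $f^{-1}$.

\begin{theorem}\label{precise}
\begin{enumerate}
\item[\rm(a)] If $f$ is homogeneous along $S$, then it is homogeneous along $U$.
\item[\rm(b)] Each of the conditions {\rm(i)}, {\rm(ii)}, {\rm(iii)} implies that $f$ is homogeneous along $U$.
\end{enumerate}
\end{theorem}

\begin{proof}
We fix $d$ so that $E_d$ contains the components of the map $z$ of Lemma \ref{growth}.

\medskip

\noindent\textbf{Proof of (a).} It suffices to show that $E_d$ consists of polynomials. Set $\delta:=|\det A|_\fu|$, choose $D$ with $2D>2d+3+\log\delta$, and set $W:=\cP_D$. We will show that $E_d\subset W$.

The \textit{excess} of a continuous function $\varphi$ is
$$\ex(\varphi):=\min_{P\in W}\sup_B|\varphi-P|.$$
For every compact set $K\subset U$ there are $v_1,\dots,v_r\in U$ and a constant $C$ such that
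\begin{equation}\label{chain}
\min_{P\in W}\sup_K|\varphi-P|\leq C\sum_i\ex(\varphi(v_i\,\cdot)).
\end{equation}
To see this, cover $K$ by a connected union of open balls $v_iB^\circ$ and compare the best approximations on the overlaps. This is possible because $W$ is a finite-dimensional translation-invariant space of polynomials.

Let $g\in E_d$. For $m\geq0$ and $u\in U$ we set
$$\varphi_{m,u}(v):=g(u\,A^{-m}v),\qquad I_m=I_m(g):=\int_U\ex(\varphi_{m,u})^2\rho(u)\,du .$$
By \eqref{equiv}, $\varphi_{m,u}$ is holomorphic on $U_{A^m(ou)}$. Our aim is the estimate
\begin{equation}\label{decay}
I_m=O(e^{-(2D-1)m}).
\end{equation}
If some $I_m$ vanishes then $g\in W$ and they all vanish, so we assume $I_m>0$.

Let $\cM$ be the space of compactly supported complex measures on $U$. The group $U$ acts on it by $(v\Lambda)(\varphi):=\Lambda(\varphi(v\,\cdot))$. Let $W^\perp\subset\cM$ be the annihilator of $W$.

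\medskip

\noindent\textbf{Claim.} For all $\Lambda\in W^\perp$ and $v\in U$,
$$\int_U|(v\Lambda-\Lambda)(\varphi_{m,u})|^2\rho(u)\,du=o(I_m).$$

\smallskip

The claim is the only place where homogeneity along $S$ is used. Its proof comes after that of the theorem.

Let $B_0$ be a closed ball around $e$ with $B_0B_0\subset B^\circ$. Choose a linear projection $\pr:C^0(U)\to W$ given by integration against smooth densities supported in $B_0$. For $y\in B_0$, the functional $\Lambda_y(\varphi):=(\varphi-\pr\varphi)(y)$ lies in $W^\perp$. Let $(\Lambda_j)_{j\geq1}$ enumerate the measures $v\Lambda_y-\Lambda_y$, where $(v,y)$ runs through a countable dense subset of $B_0\times B_0$.

Suppose that $\varphi\in\cO_x(B^\circ)$ is annihilated by all the $\Lambda_j$. Then
$$\varphi(vy)-\varphi(y)=\big(\pr(\varphi(v\,\cdot))-\pr\varphi\big)(y)\qquad\text{for }v,y\in B_0 .$$
Taking $y=e$ shows that $\varphi$ is smooth on $B_0^\circ$. Differentiating in $v$ at $e$ shows that its right-invariant first derivatives belong to $W$. Hence $\varphi$ agrees on $B_0$ with an element of $\Pol_{D'}$, where $D'$ depends only on $D$ and $A$. This element lies in $\cP_{D'}$ by Lemma \ref{poly}. As $\cP_{D'}$ is graded, its part of weight at most $D$ lies in $W$. Therefore there is a constant $C_0$ such that
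\begin{equation}\label{limitdecay}
\ex(\varphi\circ A^{-\ell})\leq C_0e^{-\ell D}\sup_{B_0}|\varphi|\qquad\text{whenever }A^{-\ell}B\subset B_0 .
\end{equation}

Fix $\ell$ with $A^{-\ell}B\subset B_0$ and $9C_0^2\leq e^\ell$. Then there is an integer $r$ such that, for all $x\in M$ and $\varphi\in\cO_x(U)$,
\begin{equation}\label{compact}
\ex(\varphi\circ A^{-\ell})\leq2C_0e^{-\ell D}\ex(\varphi)+r\sum_{j\leq r}|\Lambda_j(\varphi)| .
\end{equation}
Indeed, suppose that $\varphi_r$ violates this inequality for each $r$. The elements of $W$ are holomorphic on every $U_x$, so we may subtract one and normalize so that $\sup_B|\varphi_r|=\ex(\varphi_r)=1$. By the Montel property, a subsequence converges on $B^\circ$ to a function which is holomorphic for some $\cO_x$ and is annihilated by all the $\Lambda_j$. This limit contradicts \eqref{limitdecay}.

We apply \eqref{compact} to $\varphi_{m,u}$, square and integrate. Since $\varphi_{m,u}\circ A^{-\ell}=\varphi_{m+\ell,u}$, the claim gives
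$$I_{m+\ell}\leq\big(8C_0^2e^{-2\ell D}+o(1)\big)I_m ,$$
and \eqref{decay} follows.

Now $I_m^{1/2}$ is a seminorm on the finite-dimensional space $E_d$, so \eqref{decay} is uniform on bounded subsets of $E_d$. The norm of $g\circ A^m$ in $E_d$ is $O(e^{(d+1)m})$. Hence
$$\delta^{-m}\int_U\ex(g(u\,\cdot))^2\rho(A^{-m}u)\,du=I_m(g\circ A^m)=O(e^{(2d+3-2D)m}).$$
By the choice of $D$ and Fatou's lemma, $\ex(g(u\,\cdot))=0$ for all $u$. Thus $g\in W$, which proves (a).

\medskip

\noindent\textbf{Proof of (b).} We treat the three conditions in turn.

\medskip

\emph{Case 1: $H$ is Lipschitz along the unstable leaves.} This step is a leafwise counterpart of the bi-Lipschitz case of \cite{Zha26a}. For almost every $x$, the map $u\mapsto H(xu)$ is differentiable at $e$. Extend its differential to a $\bC$-linear map $\fu_\bC\to E^u_{H(x)}$, and let $\fq_x$ be the kernel. Then $\dim\fq_x\geq k$ and $\fq_{Ax}=A\fq_x$.

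By ergodicity and Poincar\'e recurrence, almost all the Pl\"ucker points of the $\fq_x$ lie in a single projective subspace on which $A$ acts isometrically. A mixing system has no non-trivial isometric factor, so $\fq_x$ is almost everywhere equal to a fixed subspace $\fq$.

For almost every $x$, the sections of $\cO_x$ are thus locally Lipschitz functions annihilated by $\fq$. The set of all elements of $\fu_\bC$ which annihilate $\cO_x$ in the sense of distributions is a subalgebra. It contains no non-zero real vector, because holomorphic charts are injective. So it has dimension at most $k$ and equals $\fq$. Hence $\fq$ is the $(0,1)$-space of an integrable left-invariant complex structure $J_\fu$, and the identity $(U,J_\fu)\to U_x$ is a holomorphic bijection. This gives $U_x=(U,J_\fu)$ for almost every $x$, and then for every $x$ by the Montel property.

\medskip

\emph{Case 2: The stable distribution is holomorphic.} We identify the universal cover of $X$ with $N=US$ by means of $H$. The projection $q:N\to U_o$, $q(us)=u$, is polynomial. It is also holomorphic, being the projection along a holomorphic foliation.

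Let $F$ be the span of the functions $n\mapsto g(q(\gamma n))$, with $g\in E_d$ and $\gamma\in\Gamma$. These functions are holomorphic and right $S$-invariant. The polynomial maps $u\mapsto q(\gamma u)$ have bounded degree, so restriction to $U$ embeds $F$ in some $E_{d'}$. Hence $F$ is finite-dimensional. It is invariant under $\Gamma$ and $A$.

An $A$-invariant subgroup $\Gamma'\subset\Gamma$ of finite index acts on $F^*$ by triangular matrices. Its diagonal characters are permuted by $A$. As $A$ is hyperbolic on $H_1(\Gamma',\bR)$, they have finite order. After shrinking $\Gamma'$ the action is therefore unipotent, and by Malcev's theorem it extends uniquely to a unipotent representation $\varrho$ of $N$. Let $\operatorname{ev}:N\to F^*$ be the evaluation map, and let $T\in GL(F^*)$ be induced by $A$. By uniqueness $T\varrho(n)T^{-1}=\varrho(An)$. Thus
$$\psi(n):=\varrho(n)^{-1}\operatorname{ev}(n)$$
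is a continuous function on $\Gamma'\backslash N$ with $\psi\circ A=T\psi$. The powers $T^m$, $m\in\bZ$, are then uniformly bounded on the span of its image. For $s\in S$ we have $T^m(\psi(s)-\psi(e))\to0$, so $\psi(s)=\psi(e)$. By density $\psi$ is constant. The elements of $F$ are therefore polynomials, and Lemma \ref{growth} applies.

\medskip

\emph{Case 3: Condition {\rm(iii)} holds.} Let $\sigma,\omega,\sigma_0$ be as in Proposition \ref{volume}, and let $Z\in\fv_\bC$. Since $Z$ is central and $\bar\sigma_0$ is closed, the left-invariant form $\iota_Z\bar\sigma_0$ is closed. Define a continuous map $Y_Z:M\to\fu_\bC$ by
$$(-1)^k\,\omega(x)\wedge\iota_Z\bar\sigma_0=\iota_{Y_Z(x)}(\sigma_0\wedge\bar\sigma_0).$$
Let $Y(Z)$ be the component of its mean value in $\fv_\bC$, with respect to the decomposition into generalized eigenspaces. Expanding $\iota_Z(\sigma_0\wedge\bar\sigma_0)$ gives
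\begin{equation}\label{span}
Z=Y(Z)+\overline{Y(\bar Z)} .
\end{equation}

Let $g\in\cO_o(U)$ and $\chi\in C_c^\infty(U)$. The form $p_o^*\big((g\circ A^{-m})\sigma\big)\wedge\iota_Z\bar\sigma_0$ is closed. We integrate it against $d(\chi\circ A^{-m})$ and change variables, which gives
$$\int_Ug\big(A^{-m}p_o(A^mu)\big)\ d\chi_u\big(A^{-m}Y_Z(o\,A^mu)\big)\,du=0 .$$
The first factor converges locally uniformly to $g(u)$. By unique ergodicity, $u\mapsto Y_Z(o\,A^mu)$ converges weakly to the mean value of $Y_Z$. Let $e^\lambda$ be the modulus of the eigenvalues of $A|_\fv$. As $A|_\fv$ is semisimple, a subsequence of $e^{m\lambda}A^{-m}$ converges to the projection of $\fu$ onto $\fv$. Multiplying by $e^{m\lambda}$ and passing to the limit, we obtain $Y(Z)g=0$ in the sense of distributions.

Let $Z_i$ be a basis of $\fv_\bC$. By \eqref{span}, $\sum_i\overline{Y(Z_i)}\,Y(Z_i)$ is a Laplacian with constant coefficients on the vector group $V:=\exp\fv$. So every $g\in E_d$ is harmonic of polynomial growth on each coset of $V$, and it is therefore a polynomial of bounded degree on each coset. The $V$-translates of $E_d$ thus span a finite-dimensional space $F$ on which $V$ acts unipotently. We have $F\cap\cO_o(U)=E_d$, because translations preserve the growth condition.

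By Lemma \ref{recur}, $E_d$ is $V$-invariant. Hence $z$ is holomorphic on $U_x$ for every $x\in oV$. Since $oV$ is dense, this holds for every $x\in M$, and we conclude by Lemma \ref{growth}.
\end{proof}

It remains to prove the claim.

\begin{proof}[Proof of the claim]
\emph{Step 1: Closed forms attached to holomorphic functions.} By Lemma \ref{homog}, $H$ and $H^{-1}$ are uniformly smooth along the stable leaves. Choose a smooth local section of $N\to N/U$, and write locally $H^{-1}(y)=n(y)\,u(y)$, with $n(y)$ in the section and $u(y)\in U$.

The map $y\mapsto n(y)$ is constant on unstable leaves, and it is a uniformly smooth local diffeomorphism on stable leaves. By Journ\'e's theorem it is a smooth submersion. So the unstable foliation of $f$ is smooth, and the local leaf of $H(x)$ depends smoothly on $x$. Projecting a smooth approximation of $H$ onto these leaves, we obtain a smoothing $p$ which is smooth on $M$.

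For $P\in W$, the function $y\mapsto P(u(y))$ is continuous, holomorphic on the unstable leaves and uniformly smooth along the stable ones. It is therefore smooth. The section $\sigma$ is smooth as well, being a continuous solution of a smooth cohomological equation \cite{LMM86}. It follows that
$$\Sigma(x)(P):=P(p_x(e))\,\omega(x),\qquad x\in M,\ P\in W,$$
is a $k$-form with values in $C^\infty(M)\otimes W^*$.

Any form $\beta$ with values in this module gives, for $x\in M$ and $P\in W$, the differential form $u\mapsto\beta(xu)(P(u\,\cdot))$ on $U$, and this correspondence commutes with $d$. For $\beta=\Sigma$ we get $p_x^*(P\sigma)$, so $\Sigma$ is closed. By Proposition \ref{smooth} in the appendix,
$$\Sigma=\Sigma_0+d\gamma ,$$
where $\gamma$ is smooth and $\Sigma_0\in\Lambda^k\fu^*\otimes W^*$ is the mean value of $\Sigma$. Note that $\Sigma_0(1)=\sigma_0$.

Set $\Theta:=\Sigma_0\circ\pr$. It is a $k$-form whose coefficients are smooth densities in $\cM$. For $\varphi\in\cO_x(U)$ we define a $k$-form on $U$ by
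$$\tau_x[\varphi]:=p_x^*(\varphi\sigma)-d\Big(u\mapsto\gamma(xu)\big(\pr(\varphi(u\,\cdot))\big)\Big)-\Big(u\mapsto\Theta(\varphi(u\,\cdot))\Big).$$
It satisfies $\tau_x[\varphi](u)=\tau_{xu}[\varphi(u\,\cdot)](e)$, and it vanishes identically for $\varphi\in W$. As $\varphi\sigma$ is closed,
\begin{equation}\label{closed}
(d\Theta)(\varphi)+(d\tau_x[\varphi])(e)=0 .
\end{equation}
In particular the coefficients of $d\Theta$ lie in $W^\perp$. By the Cauchy estimates, there is a compact set $K\subset U$ such that, for each left-invariant differential operator $\partial$,
\begin{equation}\label{taubound}
|(\partial\,\tau_x[\varphi])(e)|\leq C_\partial\min_{P\in W}\sup_K|\varphi-P| ,
\end{equation}
with $C_\partial$ independent of $x$ and $\varphi$.

\medskip

\emph{Step 2: A unitary representation.} Fix a non-principal ultrafilter on the indices $m$, and consider the ultrapower of the Hilbert space $L^2(U,\rho\,du)$. Let $v\in U$ act on the $m$-th factor by right translation by $A^{-m}v$. By \eqref{slow} this gives an isometric action on the ultrapower. Its continuous vectors form a unitary representation $\pi$.

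For $\Lambda\in W^\perp$, let $\Phi(\Lambda)$ be the class of the sequence of functions
$$u\mapsto I_m^{-1/2}\,\Lambda(\varphi_{m,u}).$$
Since $\varphi_{m,u}(v\,\cdot)=\varphi_{m,uA^{-m}v}$, this sequence is bounded by \eqref{chain}, and $\Phi$ is equivariant.

The map $\Phi$ is continuous in the following sense: if $\Lambda^{(j)}\to\Lambda$ weakly in $W^\perp$, with bounded masses and supports, then $\Phi(\Lambda^{(j)})\to\Phi(\Lambda)$ in norm. Indeed, we may subtract from $\varphi_{m,u}$ its best approximation in $W$ on a neighbourhood of the supports. By the Montel property the normalized remainders form an equicontinuous family, on which weak convergence is uniform. In particular $\Phi$ takes its values in $\pi$.

As the ultrafilter is arbitrary, the claim amounts to saying that every $\Phi(\Lambda)$ is an invariant vector. Let $\pi'$ be one of the elementary summands of $\pi$ given by Proposition \ref{unitary}, and let $\Phi'$ be the component of $\Phi$ in $\pi'$. We must show that $\Phi'=0$.

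We first observe that there is a vector $b\in\pi'$ such that
\begin{equation}\label{vector}
\Phi'(\Lambda)=\pi'(\Lambda)b:=\int_U\pi'(v)b\ d\Lambda(v)\qquad\text{for }\Lambda\in W^\perp .
\end{equation}
Let $s:W^*\to\cM$ be the transpose of $\pr$. The formula
$$Y\longmapsto\big(\theta\mapsto\Phi'(Ys(\theta)-s(Y\theta))\big),\qquad Y\in\fu,\ \theta\in W^*,$$
defines a closed $1$-form with values in $\pi'\otimes W$. By Proposition \ref{unitary} it is the differential of a linear map $t$ from $W^*$ to the smooth vectors of $\pi'$. Then
$$\widetilde\Phi(\Lambda):=\Phi'\big(\Lambda-s(\Lambda|_W)\big)+t(\Lambda|_W)$$
extends $\Phi'$ to $\cM$ and has the same continuity property. It is $\fu$-equivariant, hence $U$-equivariant, on smooth densities. These span $\cM$ together with $W^\perp$, so $\widetilde\Phi$ is $U$-equivariant. Let $b$ be the image of the Dirac mass at $e$. Approximating $\Lambda$ by combinations of Dirac masses, we get \eqref{vector}.

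\medskip

\emph{Step 3: The self-intersection.} For $\ell\geq0$ set $\pi_\ell:=\pi'\circ A^{-\ell}$, which is again elementary. Let $\tau_\ell$ be the component in $\pi'$ of the class of
$$u\mapsto I_m^{-1/2}\,\tau_{A^{m+\ell}(ou)}[\varphi_{m+\ell,u}](e).$$
By \eqref{taubound} and \eqref{chain}, its coefficients are smooth vectors. By \eqref{closed} and \eqref{vector}, the $k$-form
$$\alpha_\ell:=\pi_\ell(\Theta)b+\tau_\ell$$
with values in $\pi_\ell$ is closed. Therefore $Q(\alpha_\ell)=0$, by Proposition \ref{unitary}.

Now let $\ell\to+\infty$. Since $A^{-\ell}$ contracts $U$ to $e$, we have
$$\pi_\ell(\Theta)b\longrightarrow\Theta(1)\otimes b=\sigma_0\otimes b .$$
The space $W$ contains the constants, so the Montel property gives numbers $\varepsilon_\ell\to0$ such that, for $\ell$ large,
$$\min_{P\in W}\sup_{A^{-\ell}K}|\varphi-P|\leq\varepsilon_\ell\,\ex(\varphi)\qquad\text{for all }x\in M,\ \varphi\in\cO_x(U).$$
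As $W$ is $A$-invariant, \eqref{taubound} yields $\|\tau_\ell\|\leq C\varepsilon_\ell$. Thus $\alpha_\ell\to\sigma_0\otimes b$, and
$$\|b\|^2\,\sigma_0\wedge\bar\sigma_0=\lim Q(\alpha_\ell)=0 .$$
By Proposition \ref{volume} we get $b=0$, hence $\Phi'=0$.
\end{proof}

\begin{remark}\label{example}
Here is a family of linear models satisfying (iii). Let $F=\bQ(i,e^{2\pi i/7})$, and let $\tau$ generate its Galois group over $\bQ(i)$, which is cyclic of order $6$. On $F\oplus F$ consider the bracket
$$[(x,x'),(y,y')]=(0,\ x\,\tau(y)-y\,\tau(x)).$$
The corresponding real Lie algebra is $\bC^6\oplus\bC^6$, and the bracket has components $x_jy_{j+1}-y_jx_{j+1}$, $j\in\bZ/6$. A unit $\varepsilon$ of $F$ defines the automorphism $A=(\varepsilon,\varepsilon\tau(\varepsilon))$, which is holomorphic and preserves a lattice.

By Dirichlet's unit theorem we can choose $\varepsilon$ so that the direction of $(\log|\varepsilon_j|)_j$ is close to that of $(1,-3,-7,10,8,-9)$. The corresponding numbers on the centre are $(-2,-10,3,18,-1,-8)$. Then $\fu$ and $\fs$ are non-abelian, of complex dimensions $5$ and $7$. The subspace $\fv$ is the $x_0$-axis. It is central in $\fu$, because the $x_{\pm1}$-axes are stable. It is invariant under multiplication by $F$, so it lies in no proper rational subspace of the abelianization, and its orbits are dense. Hence every holomorphic Anosov diffeomorphism which is topologically conjugate to $A$ satisfies Ghys's conjecture.
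\end{remark}

\section{Appendix}

We include proofs of the two standard vanishing statements used above; for the first one see \cite{Bla79}. Both rest on the following remark.

Let $F$ be a $\fu$-module on which some $Z\in\fu$ acts invertibly and commutes with the action of $\fu$. Let $W$ be a finite-dimensional unipotent $U$-module. The Lie derivative along $Z$ on $\Lambda^\bullet\fu^*\otimes F\otimes W$ is the sum of an invertible operator and a commuting nilpotent one, so it is invertible. It is null-homotopic by Cartan's formula. Hence
\begin{equation}\label{cartan}
H^\bullet(\fu,F\otimes W)=0 .
\end{equation}

We call a unitary representation of $U$ \textit{elementary} if some $Z\in\fu$ acts on it by a bounded invertible operator commuting with $U$.

\begin{proposition}\label{unitary}
Every unitary representation $\pi$ of $U$ is the orthogonal sum of its space of invariant vectors and of elementary representations $\pi'$. For each $\pi'$ and each finite-dimensional unipotent module $W$, every closed form with values in $\pi'\otimes W$ is exact. If $\alpha$ is a closed $k$-form with values in $\pi$, and $\alpha_0$ is its projection to the invariant vectors, then $Q(\alpha)=Q(\alpha_0)$.
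\end{proposition}

\begin{proof}
Choose ideals $\fu_j=\fu_{j-1}\oplus\bR Z_j$ with $\fu_0=0$, $\fu_{2k}=\fu$ and $[\fu,\fu_j]\subset\fu_{j-1}$. The vectors fixed by $\exp\fu_{j-1}$ and orthogonal to those fixed by $\exp\fu_j$ form a subrepresentation. On it $Z_j$ is skew-adjoint, injective and commutes with $U$. Its spectral subspaces $\{2^i\leq|Z_j|<2^{i+1}\}$, $i\in\bZ$, are elementary. This gives the decomposition, and exactness follows from \eqref{cartan} applied to smooth vectors.

Since $\fu$ is unimodular and acts by skew-symmetric operators, integration by parts shows that $Q$ vanishes on exact forms. The last assertion follows, because $Q$ is additive over the orthogonal decomposition.
\end{proof}

\begin{proposition}\label{smooth}
Let $W$ be a finite-dimensional unipotent $U$-module. Every closed form with values in $C^\infty(M)\otimes W$ is cohomologous to its mean value.
\end{proposition}

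\begin{proof}
Let $N=N_1\supset N_2\supset\cdots$ be the lower central series. The torus $T_j=N_j/(\Gamma\cap N_j)N_{j+1}$ acts on $M/N_{j+1}$ and commutes with $U$. The space of smooth functions on $M$ with mean zero is the direct sum of the spaces $F_j$, where $F_j$ consists of the smooth functions on $M/N_{j+1}$ with mean zero on each $T_j$-orbit.

The image of $\fu\cap\fn_j$ in $\operatorname{Lie}T_j$ is the unstable subspace of a hyperbolic automorphism of $T_j$. By \cite[Lemma 3]{Kat71}, the restriction of a non-zero character $\kappa$ of $T_j$ to this subspace has norm at least $c|\kappa|^{-\dim T_j}$. By the Borel--Cantelli lemma, some $Z\in\fu\cap\fn_j$ satisfies $|\kappa(Z)|\geq c'|\kappa|^{-C}$ for all $\kappa\neq0$. Fourier expansion along $T_j$ shows that $Z$ is invertible on $F_j$, and \eqref{cartan} applies.
\end{proof}

\begin{thebibliography}{Zha26a}

\bibitem[AGH63]{AGH63} Auslander, L.; Green, L. and Hahn, F.: \emph{Flows on homogeneous spaces.} Ann. of Math. Studies 53, Princeton University Press, 1963.

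\bibitem[AL89]{AL89} Avellaneda, M. and Lin, F.-H.: \emph{Un th\'eor\`eme de Liouville pour des \'equations elliptiques \`a coefficients p\'eriodiques.} C. R. Acad. Sci. Paris S\'er. I Math. 309 (1989), 245--250.

\bibitem[Bla79]{Bla79} Blanc, P.: \emph{Sur la cohomologie continue des groupes localement compacts.} Ann. Sci. \'Ecole Norm. Sup. (4) 12 (1979), 137--168.

\bibitem[BM45]{BM45} Bochner, S. and Montgomery, D.: \emph{Groups of differentiable and real or complex analytic transformations.} Ann. of Math. (2) 46 (1945), 685--694.

\bibitem[Can04]{Can04} Cantat, S.: \emph{Diff\'eomorphismes holomorphes Anosov.} Comment. Math. Helv. 79 (2004), 779--797.

\bibitem[Fra70]{Fra70} Franks, J.: \emph{Anosov diffeomorphisms.} Global Analysis, Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970, 61--93.

\bibitem[Ghy95]{Ghy95} Ghys, \'E.: \emph{Holomorphic Anosov systems.} Invent. Math. 119 (1995), 585--614.

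\bibitem[Jou88]{Jou88} Journ\'e, J.-L.: \emph{A regularity lemma for functions of several variables.} Rev. Mat. Iberoamericana 4 (1988), 187--193.

\bibitem[Kat71]{Kat71} Katznelson, Y.: \emph{Ergodic automorphisms of $T^n$ are Bernoulli shifts.} Israel J. Math. 10 (1971), 186--195.

\bibitem[Liv72]{Liv72} Liv\v sic, A. N.: \emph{Cohomology of dynamical systems.} Math. USSR-Izv. 6 (1972), 1278--1301.

\bibitem[LMM86]{LMM86} de la Llave, R.; Marco, J. M. and Moriy\'on, R.: \emph{Canonical perturbation theory of Anosov systems and regularity results for the Liv\v sic cohomology equation.} Ann. of Math. (2) 123 (1986), 537--611.

\bibitem[Man74]{Man74} Manning, A.: \emph{There are no new Anosov diffeomorphisms on tori.} Amer. J. Math. 96 (1974), 422--429.

\bibitem[Oza18]{Oza18} Ozawa, N.: \emph{A functional analysis proof of Gromov's polynomial growth theorem.} Ann. Sci. \'Ec. Norm. Sup\'er. (4) 51 (2018), 549--556.

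\bibitem[Par69]{Par69} Parry, W.: \emph{Ergodic properties of affine transformations and flows on nilmanifolds.} Amer. J. Math. 91 (1969), 757--771.

\bibitem[RR88]{RR88} Rosay, J.-P. and Rudin, W.: \emph{Holomorphic maps from $\bC^n$ to $\bC^n$.} Trans. Amer. Math. Soc. 310 (1988), 47--86.

\bibitem[Sha04]{Sha04} Shalom, Y.: \emph{Harmonic analysis, cohomology, and the large-scale geometry of amenable groups.} Acta Math. 192 (2004), 119--185.

\bibitem[XZ24]{XZ24} Xu, D. and Zhang, J.: \emph{On holomorphic partially hyperbolic systems.} arXiv:2401.04310.

\bibitem[Zha26a]{Zha26a} Zhang, J.: \emph{Invariant complex structures for affine automorphisms: a cocycle viewpoint.} arXiv:2606.17794.

\bibitem[Zha26b]{Zha26b} Zhang, J.: \emph{Codimension-one holomorphic Anosov diffeomorphisms.} arXiv:2609.37695.

\bibitem[Zha26c]{Zha26c} Zhang, J.: \emph{Holomorphic expanding maps.} arXiv:2610.01525.

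\end{thebibliography}
\end{document}
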